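\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\title[Large values of convolutions of periodic functions]{Large values of convolutions of periodic functions and the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

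\begin{document}

\begin{abstract}
Aymone, Maiti, Ramar\'e and Srivastav proved that $\sum_{n\le x}(f_1\ast f_2)(n)=\Omega(x^{1/4})$ for a class of periodic, $1$-pretentious multiplicative functions with bounded partial sums. We raise this to
$\Omega\bigl((x\log x)^{1/4}(\log\log x)^{\frac34(2^{4/3}-1)}\bigr)$,
which is the conjectured maximal order in the Dirichlet divisor problem, and we give a direction in which these large values occur. The one exception is when the Dirichlet series of $f_1\ast f_2$ vanishes at $1/4$, where we lose a power of $\log\log\log x$. This never happens for $\pm1$ functions. The method needs neither multiplicativity nor positive Vorono\"i coefficients, and it gives the same order for the divisor function in every arithmetic progression. As a byproduct, each of the sums above has exactly the exponent of the divisor problem.
\end{abstract}

\maketitle

\section{Introduction}

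\subsection{Main result and background}
The discrepancy of an arithmetic function $f$ is the quantity
\[
\sup_{x,d}\Bigl|\sum_{n\le x}f(nd)\Bigr|.
\]
Answering Erd\H{o}s, Tao \cite{Tao} showed that it is infinite for every $\pm1$ sequence. The sums with $d=1$ may still be bounded, and Klurman \cite{Klurman} proved that a $\pm1$ multiplicative function with this property is periodic. Aymone \cite{Aymone} extended Klurman's family to complex values. His class, which we call $\Cc$, consists of the multiplicative $f:\NN\to\CC$ for which there is an integer $M$ such that
\begin{enumerate}[i.]
\item $\sum_{k\ge0}f(q^k)q^{-k}=0$ for at least one prime $q\mid M$;
\item if $p^a\|M$, the sequence $f(p^k)$ is constant from $k=a$ on;
\item $f(p^k)=1$ whenever $p\nmid M$.
\end{enumerate}
Such a function has period $M$ and bounded partial sums.

Take $f_1,f_2\in\Cc$, with periods $M_1,M_2$, and put
\[
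S(x)=\sum_{n\le x}(f_1\ast f_2)(n),\qquad g=f_1\ast f_2\ast\mu\ast\mu,\qquad G(s)=\sum_{a\ge1}\frac{g(a)}{a^s}.
\]
The function $g$ is supported on the divisors of $M_1M_2$, and \cite[Theorem 1.4]{Aymone} gives
\begin{equation}\label{eq:S}
S(x)=\sum_{a\mid M_1M_2}g(a)\Delta(x/a)\qquad(x>M_1M_2),
\end{equation}
where $\Delta(x)=\sum_{n\le x}\tau(n)-x\log x-(2\gamma-1)x$. By computing the mean square of \eqref{eq:S}, Aymone, Maiti, Ramar\'e and Srivastav \cite{AMRS} proved Aymone's conjecture that $S(x)=\Omega(x^{1/4})$.

Much more is known about $\Delta$ itself. Write $\log_2x=\log\log x$, $\log_3x=\log\log_2x$ and
\[
\kappa=\tfrac34(2^{4/3}-1)=1.1398\ldots
\]
Hafner \cite{Hafner} found values of size $(x\log x)^{1/4}(\log_2x)^{(3+2\log2)/4-o(1)}$. Soundararajan \cite{Sound} raised the exponent of $\log_2x$ to $\kappa$, at the cost of a power of $\log_3x$, which Sourmelidis \cite{Sourmelidis} and Mahatab \cite{Mahatab} later reduced. Recently Lamzouri \cite{Lamzouri} reached
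\begin{equation}\label{eq:Lam}
\Delta(x)=\Omega_+\bigl((x\log x)^{1/4}(\log_2x)^{\kappa}\bigr),
\end{equation}
and he conjectures that this is the maximal order of $|\Delta(x)|$.

These proofs rest on the positivity of the coefficients in Vorono\"i's formula, as does the general framework of Roy, Sahoo and Vatwani \cite{RSV}. The coefficients attached to $S(x)$ may have both signs, or be complex. The closest work we know on this difficulty is that of Lau and Tsang \cite{LT05,LT08}, who adapted Soundararajan's method to the mean square of $\zeta(1/2+it)$, where the coefficients are $(-1)^n\tau(n)$, and then to Dirichlet $L$-functions. Our main result carries \eqref{eq:Lam} over to $S(x)$.

\begin{theorem}\label{thm:main}
Let $f_1,f_2\in\Cc$.
\begin{enumerate}[(a)]
\item If $G(1/4)\ne0$, then
\[
\Re\frac{S(x)}{G(1/4)}=\Omega_+\bigl((x\log x)^{1/4}(\log_2x)^{\kappa}\bigr).
\]
The hypothesis always holds when $f_1,f_2$ take their values in $\{-1,0,1\}$.
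\item If $G$ has a zero of order $\nu$ at $1/4$, then
\[
S(x)=\Omega\bigl((x\log x)^{1/4}(\log_2x)^{\kappa}(\log_3x)^{-\nu}\bigr).
\]
\end{enumerate}
For fixed $0<\delta<1$, such values occur in $[X^{1-\delta},X]$ for every large $X$.
\end{theorem}

By \eqref{eq:S}, a larger order in (a), for even one pair $f_1,f_2$, would disprove Lamzouri's conjecture.

Part (a) is a case of a more general statement. For primitive Dirichlet characters $\chi,\psi$, the trivial character $1$ being allowed, let
\[
\Delta(x;\chi,\psi)=\sum_{n\le x}(\chi\ast\psi)(n)-\Res_{s=1}L(s,\chi)L(s,\psi)\frac{x^s}{s}.
\]
Thus $\Delta(x;1,1)=\Delta(x)$. Given finitely many complex numbers $c_j$, real numbers $a_j>0$ and primitive characters $\chi_j,\psi_j$, set
\begin{equation}\label{eq:E}
E(x)=\sum_jc_j\Delta(x/a_j;\chi_j,\psi_j),\qquad G(s)=\sum_{j:\ \chi_j=\psi_j=1}\frac{c_j}{a_j^s}.
\end{equation}
For the combination \eqref{eq:S} this is the same $G$ as before. For $0<\sigma\le1/4$ put
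\begin{equation}\label{eq:kappa}
h(\sigma)=(1-\sigma)\bigl(2^{1/(1-\sigma)}-1\bigr),\qquad \kappa(\sigma)=1+\frac{h(\sigma)-1}{4\sigma}.
\end{equation}
The function $h$ is strictly convex, with $h(0)=1$ and $h'(0)=2\log2-1$. Hence $\kappa(\sigma)$ increases from Hafner's exponent $(3+2\log2)/4$ at $0^+$ to $\kappa(1/4)=\kappa$.

\begin{theorem}\label{thm:general}
Let $E$ and $G$ be as in \eqref{eq:E}, and fix $0<\delta<1$. If $0<\sigma\le1/4$ and $\Re G(\sigma)>0$, then for all large $X$
\[
\sup_{X^{1-\delta}\le x\le X}\frac{\Re E(x)}{x^{1/4}}\ge c\,(\log X)^{1/4}(\log_2X)^{\kappa(\sigma)},
\]
where $c>0$ does not depend on $X$.
\end{theorem}

\begin{example}
Let $p$ be an odd prime, let $f_1(n)=(-1)^{n+1}$, and let $f_2$ be $f_1$ with its sign reversed on the multiples of $p$. Then $G(s)=(1-2^{1-s})^2(1-2p^{-s})$. The order $(x\log x)^{1/4}(\log_2x)^\kappa$ is attained by negative values of $S(x)$ when $p\le13$, and by positive values when $p\ge17$. In the second case $G$ changes sign on $(0,1/4)$, so we obtain both signs. For $p=17$, the choice $\sigma=0.24$ gives $S(x)=\Omega_-\bigl((x\log x)^{1/4}(\log_2x)^{1.137}\bigr)$.
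\end{example}

Theorem \ref{thm:general} lets us drop multiplicativity. What matters is the discrepancy, which for an $M$-periodic $f$ is infinite as soon as $f(M)\neq0$.

\begin{corollary}\label{cor:periodic}
Let $f_1,f_2:\NN\to\CC$ be any periodic functions with bounded partial sums and infinite discrepancy. Then, for every $\epsilon>0$,
\[
\sum_{n\le x}(f_1\ast f_2)(n)=\Omega\bigl((x\log x)^{1/4}(\log_2x)^{\kappa-\epsilon}\bigr).
\]
One may take $\epsilon=0$ if the Dirichlet polynomial \eqref{eq:Gphi} attached to $\phi(k,l)=f_1(k)f_2(l)$ does not vanish at $1/4$.
\end{corollary}

It also applies to divisor problems with congruence conditions. For earlier $\Omega$-bounds in such problems, see Nowak \cite{Nowak} and K\"uhleitner \cite{Kuh}.

\begin{corollary}\label{cor:AP}
Let $\mathcal A$ be a non-empty subset of $(\ZZ/M\ZZ)^2$. The error term in counting the pairs $(k,l)\in\NN^2$ with $kl\le x$ and $(k,l)\bmod M\in\mathcal A$ is $\Omega_+\bigl((x\log x)^{1/4}(\log_2x)^{\kappa}\bigr)$. In particular, this holds for the error term in $\sum_{n\le x,\ n\equiv b\bmod M}\tau(n)$, for all fixed $b$ and $M$.
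\end{corollary}

\begin{remark}
We have not been able to remove the factor $(\log_3x)^{-\nu}$ from Theorem \ref{thm:main}(b). Theorem \ref{thm:general} gives only one sign when $G$ is real and keeps its sign on $(0,1/4]$. It gives nothing when $G$ is identically zero, as happens for convolutions of non-principal characters.
\end{remark}

\subsection{The proof in the large}
In the variable $t=4\pi\sqrt x$, the function $x^{-1/4}E(x)$ is approximately a trigonometric series whose frequencies are fixed multiples of the numbers $\sqrt m$. The resonance method of \cite{Lamzouri} provides a random point $\xi$ for which $\EE e^{i\lambda\xi}$ is large at about $\log X$ frequencies of our choice, and lies in a narrow sector at all others. The size of $\EE e^{i\lambda\xi}$ at the other frequencies is unknown. So, if some coefficients are negative, their contribution could cancel the main term.

We do not estimate this contribution. Instead, we dilate $\xi$ by a random factor $\sqrt\rho$. The law of $\rho$ is almost invariant under multiplication by the primes up to a large constant $y$ and by the dilation factors of the series, as in the F{\o}lner--Reiter condition for amenable groups. Write $m=dn$, where $d$ collects the prime factors up to $y$. After the dilation, all terms with the same $n$ are tested against almost the same weights, so we may sum over $d$ first. This replaces the coefficient $\overline{(\chi_j\ast\psi_j)}(n)$ by its product with
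\[
\prod_{p\le y}\bigl(1-\overline\chi_j(p)p^{-3/4}\bigr)^{-1}\bigl(1-\overline\psi_j(p)p^{-3/4}\bigr)^{-1}.
\]
For large $y$ the pairs of trivial characters dominate, and together they give a positive multiple of $G(1/4)\tau(n)$. Positivity is thus restored term by term. An additional random shift, which damps high frequencies by a small power, replaces $G(1/4)$ by $G(\sigma)$. This is carried out in Section \ref{sec:pos}.

\subsection{Byproduct study}
Formula \eqref{eq:S} turns upper bounds for $\Delta$ into upper bounds for $S$. By iterating relations between dilates, in the spirit of \cite{LT05}, we obtain a converse.

\begin{proposition}\label{prop:converse}
Let $f_1,f_2\in\Cc$ and $\alpha\ge1/4$. Let $V:[1,\infty)\to[1,\infty)$ be non-decreasing with $V(2x)\sim V(x)$. If $S(x)\ll x^\alpha V(x)$, then
\[
\Delta(x)\ll x^\alpha V(x)(\log x)^{A},
\]
where $A$ depends only on $f_1,f_2$. If $G$ has no zero on the line $\Re s=\alpha$, the factor $(\log x)^A$ may be omitted.
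\end{proposition}

Hence the divisor conjecture $\Delta(x)\ll x^{1/4+\epsilon}$ is equivalent to the same bound for $S(x)$, for any single pair in $\Cc$. For $\pm1$ functions, $G$ has no zero on $\Re s=1/4$ (Lemma \ref{lem:factor}). For each such pair, the order in Theorem \ref{thm:main}(a) is therefore optimal if and only if the order in \eqref{eq:Lam} is.

\section{Notation}

\subsection{Asymptotic notation}
The symbols $\ll$, $O$, $o$, $\asymp$ have their usual meaning. Implied constants may depend on the data in \eqref{eq:E} and on all parameters declared fixed. For positive $v$, the statements $u=\Omega(v)$, $u=\Omega_+(v)$ and $u=\Omega_-(v)$ mean that $|u|/v$, $u/v$ and $-u/v$, respectively, have a positive upper limit at infinity.

\subsection{Number-theoretic notation}
The letter $p$ is reserved for primes, $\tau$ is the divisor function and $\mu$ the M\"obius function. For a fixed $y\ge2$, let $\D$ be the set of positive integers with no prime factor $>y$, and $\R$ the set of those with no prime factor $\le y$. Every positive integer is uniquely $dn$ with $d\in\D$ and $n\in\R$. The series $\sum_{d\in\D}\tau(d)d^{-u}$ converges for every $u>0$.

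\subsection{Probabilistic notation}
Random variables denoted by different letters are independent, and $\widehat\xi(\lambda)=\EE e^{i\lambda\xi}$. We call a real random variable $\xi$ \emph{sectorial} if, for every real $\lambda$, the number $\widehat\xi(\lambda)$ lies in the closed convex cone
\[
\Sigma=\{ve^{i\theta}:\ v\ge0,\ |\theta|\le\pi/8\}.
\]

\section{Multiplicative auxiliaries}

\begin{lemma}\label{lem:factor}
For $f_1,f_2\in\Cc$, the function $G$ is a finite product $\prod_i(1-z_ip_i^{-s})$, with $z_i\in\CC\setminus\{0\}$ and primes $p_i$ that need not be distinct. If $f_1,f_2$ take their values in $\{-1,0,1\}$, then $G$ has no zero on $\Re s=1/4$.
\end{lemma}

\begin{proof}
For $f\in\Cc$, the Euler factor of $f\ast\mu$ at $p$ is $P(p^{-s})$, where
\[
P(v)=1+\sum_{k\ge1}\bigl(f(p^k)-f(p^{k-1})\bigr)v^k.
\]
By ii and iii this is a polynomial, equal to $1$ if $p\nmid M$. Factoring it gives the first claim.

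Suppose that $f$ takes its values in $\{-1,0,1\}$. Then $P\in\ZZ[v]$ has leading coefficient $\pm1$ or $\pm2$. If $1-zv$ is one of its linear factors, then $z$ and $\bar z$ are algebraic integers dividing $2$. So $|z|=p^{1/4}$ would imply that $p=(z\bar z)^2$ divides $16$, that is, $p=2$. But $|f|\le1$ and condition i force $q=2$ and $f(2^k)=-1$ for all $k\geq1$. Hence for $p=2$ we have $P(v)=1-2v$, and $|z|=2\ne2^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $\phi:\NN^2\to\CC$ have period $M$ in each variable, and let $D(s)$ be the meromorphic continuation of $\sum_{k,l}\phi(k,l)(kl)^{-s}$. For $d,e\mid M$, let $\phi_{d,e}$ be the mean of $\phi(k,l)$ over the classes with $\gcd(k,M)=d$ and $\gcd(l,M)=e$. Then
\[
\sum_{kl\le x}\phi(k,l)-\Res_{s=1}D(s)\frac{x^s}{s}
\]
has the form \eqref{eq:E}, with
\begin{equation}\label{eq:Gphi}
G(s)=\sum_{d,e\mid M}\frac{\phi_{d,e}}{(de)^s}\prod_{p\mid M/d}(1-p^{-s})\prod_{p\mid M/e}(1-p^{-s}).
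\end{equation}
\end{lemma}

\begin{proof}
The pairs with given $d,e$ are the $(dk',el')$ with $\gcd(k',M/d)=\gcd(l',M/e)=1$. Expand $\phi(dk',el')$ in characters of $(\ZZ/\frac Md\ZZ)^\times\times(\ZZ/\frac Me\ZZ)^\times$. The pair of principal characters has coefficient $\phi_{d,e}$. Each Dirichlet $L$-function is a finite Euler product times the $L$-function of a primitive character, and the latter is $\zeta(s)$ exactly for the principal characters. This writes $D(s)$ as $\sum_jc_ja_j^{-s}L(s,\chi_j)L(s,\psi_j)$, where the coefficient of $\zeta(s)^2$ is \eqref{eq:Gphi}. It remains to compare Dirichlet coefficients and residues.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $0<u\le1$, and let $\chi,\psi$ be primitive characters, not both trivial. Then, as $y\to\infty$,
\[
\sum_{d\in\D}\frac{(\chi\ast\psi)(d)}{d^u}=o\Bigl(\sum_{d\in\D}\frac{\tau(d)}{d^u}\Bigr).
\]
\end{lemma}

\begin{proof}
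Say $\chi\neq1$. For $0<v<1$ and $|z|\le1$ we have
\[
|1-zv|\ge1-v\Re z\ge(1-v)\bigl(1+v(1-\Re z)\bigr).
\]
Comparing Euler products, the quotient of the two sums has modulus at most $\prod_{p\le y}\bigl(1+(1-\Re\chi(p))/p\bigr)^{-1}$. This tends to $0$ by Dirichlet's theorem on primes in progressions.
\end{proof}

We now choose the frequencies to be amplified, in the way this is done for $\sigma=1/4$ in \cite{Lamzouri}.

\begin{lemma}\label{lem:set}
Fix $y\geq2$ and $0<\sigma\le1/4$. For large $K$ there is a set $\M\subset\R\cap[1,K^2]$ with $|\M|\le K$ and
\[
\sum_{n\in\M}\frac{\tau(n)}{n^{1-\sigma}}\gg K^\sigma(\log K)^{h(\sigma)}.
\]
\end{lemma}

\begin{proof}
Balasubramanian and Ramachandra \cite[Theorem 1]{BR} proved the following. If $b$ is a positive multiplicative function with $b(p)=b_0$ for all $p$ and $b(m)\gg m^{-1/16}$, then
\[
\#\{m:\ mb(m)\le Y\}\sim cY(\log Y)^{1/b_0-1}
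\]
for some $c>0$. Take $u=1-\sigma$ and $b=\tau^{-1/u}$. For a suitable $Y\asymp K(\log K)^{1-2^{1/u}}$, the set $\M'=\{m:\tau(m)m^{-u}\ge Y^{-u}\}$ has between $K/2$ and $K$ elements. All of them are at most $K^2$, since $\tau(m)=m^{o(1)}$. Let $\M$ be the set of $n\in\R$ such that $dn\in\M'$ for some $d\in\D$. Then $|\M|\le K$ and
\[
K^\sigma(\log K)^{h(\sigma)}\ll KY^{-u}\ll\sum_{m\in\M'}\frac{\tau(m)}{m^u}\le\sum_{d\in\D}\frac{\tau(d)}{d^u}\sum_{n\in\M}\frac{\tau(n)}{n^u}.\qedhere
\]
\end{proof}

\section{Averages of the $\Delta$ function}\label{sec:avg}

We use the truncated Vorono\"i formula, as given by Friedlander and Iwaniec \cite[Theorem 1.2]{FI}. Let $\chi,\psi$ be primitive and let $q$ be the product of their conductors. There are constants $C\in\CC$ and $\varphi\in\mathbb R$ such that, for $1\le N\le x$,
\begin{equation}\label{eq:Vor}
\Delta(x;\chi,\psi)=Cx^{1/4}\sum_{m\le N}\frac{(\overline\chi\ast\overline\psi)(m)}{m^{3/4}}\cos\Bigl(4\pi\sqrt{\frac{mx}q}+\varphi\Bigr)+O\Bigl(\frac{x^{1/2+\epsilon}}{N^{1/2}}\Bigr).
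\end{equation}
In the classical case $\chi=\psi=1$ one has $C=1/(\pi\sqrt2)$ and $\varphi=-\pi/4$.

For $E$ as in \eqref{eq:E} and $t>0$, put
\[
F(t)=t^{-1/2}E\bigl((t/4\pi)^2\bigr).
\]
If $q,C,\varphi$ are the constants attached to $\chi_j,\psi_j$, we set
\[
b_j=\overline\chi_j\ast\overline\psi_j,\qquad \ell_j=a_jq,\qquad C_j=(4\pi)^{-1/2}Cc_ja_j^{-1/4},\qquad\varphi_j=\varphi.
\]
The function $b_j$ is multiplicative and $|b_j|\le\tau$. Call $j$ \emph{principal} if $\chi_j=\psi_j=1$. For such $j$,
\begin{equation}\label{eq:principal}
b_j=\tau,\qquad\ell_j=a_j,\qquad C_j=C_*c_ja_j^{-1/4},\qquad\varphi_j=-\pi/4,
\end{equation}
with an absolute constant $C_*>0$. Fix $y\ge2$ and define, for all real $t$,
\begin{equation}\label{eq:FN}
F_N(t)=\sum_jC_j\sum_{\substack{n\in\R\\ n\le N}}\ \sum_{d\in\D}\frac{b_j(dn)}{(dn)^{3/4}}\cos\Bigl(t\sqrt{dn/\ell_j}+\varphi_j\Bigr).
\end{equation}
This series converges absolutely, and $F_N(t)\ll N^{1/3}$ uniformly in $t$.

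\begin{lemma}\label{lem:approx}
For large $N$ and $Y\ge N^2$ we have
\[
\frac1Y\int_Y^{2Y}|F(t)-F_N(t)|\,dt\ll N^{-1/6}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Vor}, for $Y\le t\le2Y$,
\begin{equation}\label{eq:long}
F(t)=\sum_jC_j\sum_{m\le Y^{3/2}}\frac{b_j(m)}{m^{3/4}}\cos\Bigl(t\sqrt{m/\ell_j}+\varphi_j\Bigr)+O(Y^{-1/5}).
\end{equation}
The terms of \eqref{eq:FN} missing from \eqref{eq:long} have $dn>Y^{3/2}$, so their sum is
\[
\ll Y^{-3/4}\sum_{n\le N}\sum_{d\in\D}\frac{\tau(d)\tau(n)}{(dn)^{1/4}}\ll Y^{-3/4}N\le N^{-1/2}.
\]
The terms of \eqref{eq:long} missing from \eqref{eq:FN} have $m>N$. For each $j$, the frequency $\sqrt{m/\ell_j}$ is at distance $\gg m^{-1/2}$ from the others. By the mean value theorem of Montgomery and Vaughan \cite{MV}, the sum of these terms has mean square on $[Y,2Y]$ bounded by a constant times
\[
\sum_{N<m\le Y^{3/2}}\frac{\tau(m)^2}{m^{3/2}}\Bigl(1+\frac{\sqrt m}Y\Bigr)\ll N^{-1/3}.
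\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma is Lamzouri's construction \cite[Section 2]{Lamzouri}. We include its short proof.

\begin{lemma}\label{lem:res}
Let $T>0$ and let $\M\subset\NN$ be finite. There is a positive sectorial random variable $\xi$ such that $|\widehat\xi(\sqrt n)|\ge1/2$ for all $n\in\M$, and whose density is at most $3^{|\M|}\gamma_T(t)$, where
\[
\gamma_T(t)=\frac{(t/T)^{1/4}e^{-t/T}}{\Gamma(1/4)\,t}\qquad(t>0).
\]
\end{lemma}

\begin{proof}
We have $\widehat\gamma_T(\lambda):=\int_0^\infty e^{i\lambda t}\gamma_T(t)\,dt=(1-iT\lambda)^{-1/4}\in\Sigma$. Let
\[
R(t)=\prod_{n\in\M}\ \sum_{k\in\ZZ}2^{-|k|}e^{ik\sqrt n\,t}=\prod_{n\in\M}\frac3{5-4\cos(\sqrt n\,t)},
\]
so that $0<R\le3^{|\M|}$, and put
\[
I(\lambda)=\int_0^\infty e^{i\lambda t}R(t)\gamma_T(t)\,dt=\sum_{(k_n)\in\ZZ^{\M}}2^{-\sum|k_n|}\,\widehat\gamma_T\Bigl(\lambda+\sum_nk_n\sqrt n\Bigr).
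\]
Every term lies in $\Sigma$, hence so does $I(\lambda)$. The term with all $k_n=0$ shows that $I(0)\ge1$. For $n\in\M$, shifting $k_n$ by $1$ changes each weight by a factor at most $2$, so $\Re I(\sqrt n)\ge I(0)/2$. We take $\xi$ with density $R\gamma_T/I(0)$.
\end{proof}

For the next lemma and for Section \ref{sec:main}, we fix $0<\eta\le1/10$ and $0<\beta\le\eta/4$, let $T\to\infty$, and put
\begin{equation}\label{eq:param}
N=T^\beta,\qquad K=\tfrac1{20}\log N,\qquad I_T=[T^{1-3\eta},T^{1+3\eta}].
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\xi$ be as in Lemma \ref{lem:res} with $|\M|\le K$, and let $\G$ be the event $T^{1-\eta}\le\xi\le T^{1+\eta}$. Suppose that $T^{-\eta}\le\lambda\le T^\eta$ and $|u|\le T^{2\eta}$. Then $\lambda\xi+u\in I_T$ on $\G$, and, uniformly in $\lambda$ and $u$,
\[
\EE F_N(\lambda\xi+u)=\EE\bigl[F(\lambda\xi+u)\mathbf 1_\G\bigr]+o(1).
\]
\end{lemma}

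\begin{proof}
The first claim is clear. Since $3^K\le N^{1/12}$, the complement of $\G$ has probability $\ll N^{1/12}T^{-\eta/4}\le N^{-11/12}$. As $F_N\ll N^{1/3}$, it contributes $o(1)$ to the left side.

Cover $[T^{1-\eta},T^{1+\eta}]$ by $O(\log T)$ intervals $[Y,2Y]$ with $Y\ge T^{1-\eta}$. On each of them the density of $\xi$ is $\ll N^{1/12}/Y$. By Lemma \ref{lem:approx}, the contribution of such an interval to the expectation of $|F-F_N|(\lambda\xi+u)$ is
\[
\ll\frac{N^{1/12}}{\lambda Y}\int_{\lambda Y/2}^{4\lambda Y}|F(t)-F_N(t)|\,dt\ll N^{-1/12}.
\]
The total is $O(N^{-1/12}\log T)=o(1)$.
\end{proof}

We close this section with Proposition \ref{prop:converse}, which is not needed afterwards.

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Write $\Phi(x)=x^\alpha V(x)$. Let $E$ be a finite linear combination of dilates of $\Delta$, and assume that
\[
\widetilde E(x):=E(x)-zE(x/p)\ll\Phi(x)\qquad(x\ge1).
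\]
Put $\theta=|z|p^{-\alpha}$. We claim that $E\ll\Phi$ if $\theta\ne1$, and that $E(x)\ll\Phi(x)(1+\log x)$ if $\theta=1$. The function $V(x)(1+\log x)$ satisfies the same hypotheses as $V$, and $\theta=1$ exactly when $1-zp^{-s}$ has a zero on $\Re s=\alpha$. So the proposition follows from the claim by removing from \eqref{eq:S} the factors of Lemma \ref{lem:factor} one at a time.

If $\theta\le1$, take $J=\lfloor\log x/\log p\rfloor$. Then
\[
E(x)=\sum_{0\le k<J}z^k\widetilde E(x/p^k)+z^JE(x/p^J)\ll\Phi(x)\sum_{0\le k\le J}\theta^k,
\]
as claimed. If $\theta>1$, then $V(p^kx)\ll\theta^{k/2}V(x)$, and so, uniformly in $J\geq1$,
\[
E(x)-z^{-J}E(p^Jx)=-\sum_{k=1}^Jz^{-k}\widetilde E(p^kx)\ll\Phi(x).
\]
The estimate $\int_1^X\Delta(x)^2dx\ll X^{3/2}$ (see \cite{Tong}) gives, for fixed $X$,
\[
\int_1^X|z^{-J}E(p^Jx)|^2dx\ll_X|z|^{-2J}p^{J/2}.
\]
This tends to $0$ as $J\to\infty$, because $|z|>p^{1/4}$. Hence $E\ll\Phi$ almost everywhere, and then everywhere, since $E$ is continuous from the right.
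\end{proof}

\section{Positivity auxiliaries}\label{sec:pos}

Fix $0<\sigma\le1/4$ and put $\vartheta=1/4-\sigma$. For $H\ge2$, let $U$ be the difference of two independent Gamma variables of shape $\vartheta$ and scale $H^{-1/2}$. When $\vartheta=0$ we take $U=0$. Then $\EE U^2\le1$ and
\[
\widehat U(\lambda)=w(\lambda^2),\qquad\text{where}\quad w(v)=(1+v/H)^{-\vartheta}.
\]
The following proposition is our substitute for positivity of the coefficients.

\begin{proposition}\label{prop:pos}
Suppose that $\Re G(\sigma)>0$. There are $y\ge2$, $c>0$ and a positive discrete random variable $\rho$, depending only on $\sigma$ and the data in \eqref{eq:E}, with
\begin{equation}\label{eq:tail}
\PP(|\log\rho|>v)\ll e^{-cv}\qquad(v\ge0),
\end{equation}
such that for every sectorial $\xi$ and all $N,H\ge2$,
\[
\Re\EE F_N(\sqrt\rho\,\xi+U)\ge cH^{\vartheta}\sum_{\substack{n\in\R\\ n\le N}}\frac{\tau(n)}{n^{1-\sigma}}\,|\widehat\xi(\sqrt n)|-O(H^{1/4}\log H).
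\]
The implied constant does not depend on $\xi$, $N$ or $H$.
\end{proposition}

\begin{proof}
\textit{The choice of $y$.} Put
\[
c_1=\tfrac13C_*\cos(3\pi/8)\Re G(\sigma),\qquad\Pi=\sum_{d\in\D}\frac{\tau(d)}{d^{1-\sigma}},\qquad\Pi_j=\sum_{d\in\D}\frac{b_j(d)}{d^{1-\sigma}}.
\]
The numbers $c_1,C_j,\ell_j$ do not depend on $y$. By Lemma \ref{lem:euler} we may fix $y$ so that
\begin{equation}\label{eq:y}
\sum_{j\text{ not principal}}|C_j|\,\ell_j^\vartheta\,|\Pi_j|\le c_1\Pi.
\end{equation}

\textit{The law of $\rho$.} Let $\Lambda$ be the multiplicative group generated by the primes $p\le y$ and the numbers $\ell_j$. For $r\in\Lambda$, let $\|r\|$ be the least number of generators and inverses of generators whose product is $r$. The number of $r$ with $\|r\|\le k$ grows polynomially in $k$. So, for $0<\epsilon\le1/4$, there is a probability law
\[
\PP(\rho=r)=W(r)=W(1)e^{-\epsilon\|r\|}\qquad(r\in\Lambda).
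\]
Since $|\log r|\ll\|r\|$, this law satisfies \eqref{eq:tail} once $\epsilon$ is fixed. By the triangle inequality for $\|\cdot\|$,
\begin{equation}\label{eq:slow}
\Bigl|\log\frac{W(r\ell_j/d)}{W(r)}\Bigr|\le\epsilon\Bigl(1+\frac{\log d}{\log2}\Bigr)\qquad(r\in\Lambda,\ d\in\D).
\end{equation}

\textit{Regrouping the terms.} By independence, followed by the substitution $r\mapsto r\ell_j/d$,
\begin{align*}
\EE\cos\Bigl((\sqrt\rho\,\xi+U)\sqrt{dn/\ell_j}+\varphi_j\Bigr)
&=w(dn/\ell_j)\sum_{r\in\Lambda}W(r)\Re\Bigl(e^{i\varphi_j}\widehat\xi\bigl(\sqrt{rdn/\ell_j}\bigr)\Bigr)\\
&=w(dn/\ell_j)\sum_{r\in\Lambda}W(r\ell_j/d)\Re\bigl(e^{i\varphi_j}\widehat\xi(\sqrt{rn})\bigr).
\end{align*}
The terms of \eqref{eq:FN} with $n<H/\epsilon$ add up to $O_\epsilon(H^{1/4}\log H)$ at every point. All the series converge absolutely, so
\begin{equation}\label{eq:regroup}
\EE F_N(\sqrt\rho\,\xi+U)=\sum_{\substack{n\in\R\\ H/\epsilon\le n\le N}}\frac{w(n)}{n^{3/4}}\sum_{r\in\Lambda}W(r)A(n,r)+O_\epsilon(H^{1/4}\log H),
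\end{equation}
where
\begin{align*}
A(n,r)&=\sum_jC_j\,b_j(n)\,Q_j(n,r)\Re\bigl(e^{i\varphi_j}\widehat\xi(\sqrt{rn})\bigr),\\
Q_j(n,r)&=\sum_{d\in\D}\frac{b_j(d)}{d^{3/4}}\cdot\frac{w(dn/\ell_j)}{w(n)}\cdot\frac{W(r\ell_j/d)}{W(r)}.
\end{align*}

\textit{The choice of $\epsilon$.} The quotient
\[
\frac{w(dn/\ell_j)}{w(n)}=\Bigl(\frac{H/n+1}{H/n+d/\ell_j}\Bigr)^{\vartheta}
\]
is at most $\max(1,\ell_j)$, and by \eqref{eq:slow} the quotient $W(r\ell_j/d)/W(r)$ is at most $2d^{1/2}$. Thus the terms of $Q_j$ are $O(\tau(d)d^{-1/4})$, which is summable over $\D$. For fixed $d$, as $\epsilon\to0$, the two quotients tend to $(\ell_j/d)^\vartheta$ and $1$, uniformly in $r$, $H$ and $n\ge H/\epsilon$. Since $3/4+\vartheta=1-\sigma$, it follows that $Q_j(n,r)\to\ell_j^\vartheta\Pi_j$ with the same uniformity. We fix $\epsilon$ so small that
\begin{equation}\label{eq:eps}
\sum_j|C_j|\,\bigl|Q_j(n,r)-\ell_j^\vartheta\Pi_j\bigr|\le c_1\Pi\qquad(r\in\Lambda,\ n\ge H/\epsilon).
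\end{equation}

\textit{Positivity.} By \eqref{eq:principal},
\[
\sum_{j\text{ principal}}C_j\,b_j(n)\,\ell_j^\vartheta\Pi_j=C_*\,G(\sigma)\,\Pi\,\tau(n).
\]
Write $z=\widehat\xi(\sqrt{rn})$. From \eqref{eq:y}, \eqref{eq:eps} and $|b_j|\le\tau$ we get
\[
\bigl|A(n,r)-C_*\,G(\sigma)\,\Pi\,\tau(n)\Re(e^{-i\pi/4}z)\bigr|\le2c_1\Pi\,\tau(n)|z|.
\]
As $z\in\Sigma$, we have $\Re(e^{-i\pi/4}z)\ge\cos(3\pi/8)|z|$. Therefore
\[
\Re A(n,r)\ge c_1\Pi\,\tau(n)\,|\widehat\xi(\sqrt{rn})|\ge0
\]
for every pair $(n,r)$ in \eqref{eq:regroup}. We keep only $r=1$ and use $w(n)\ge(H/2n)^\vartheta$. This gives the proposition with the sum restricted to $n\ge H/\epsilon$. The restriction may be dropped, because $H^\vartheta\sum_{n<H/\epsilon}\tau(n)n^{\sigma-1}\ll H^{1/4}\log H$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Given $\delta$ and $X$, we take $\eta=\delta/10$ and define $T$ by $X=T^{2+6\eta}$. For large $X$, every $t\in I_T$ satisfies $X^{1-\delta}\le(t/4\pi)^2\le X$. We use the parameters \eqref{eq:param}, so that $K\asymp\log X$.

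\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $y$, $c$ and $\rho$ from Proposition \ref{prop:pos}, and let $\beta=\eta\min(c,1/4)$. Take $\M$ from Lemma \ref{lem:set}, and then $\xi$ from Lemma \ref{lem:res}. Since $\M\subset[1,N]$, Proposition \ref{prop:pos} gives constants $c_2,c_3>0$ such that, for all $H\geq2$,
\[
\Re\EE F_N(\sqrt\rho\,\xi+U)\ge H^{1/4}\Bigl(c_2(K/H)^\sigma(\log K)^{h(\sigma)}-c_3\log H\Bigr).
\]
Choose $H=c_4K(\log K)^{(h(\sigma)-1)/\sigma}$. The bracket equals $(c_2c_4^{-\sigma}-c_3+o(1))\log K$, which is at least $\log K$ if the constant $c_4>0$ is small enough. By \eqref{eq:kappa},
\begin{equation}\label{eq:lower}
\Re\EE F_N(\sqrt\rho\,\xi+U)\ge c_4^{1/4}K^{1/4}(\log K)^{\kappa(\sigma)}.
\end{equation}

By \eqref{eq:tail} and Chebyshev's inequality, we have $T^{-\eta}\le\sqrt\rho\le T^\eta$ and $|U|\le T^{2\eta}$ outside an event of probability $O(1/N)$. As $F_N\ll N^{1/3}$, this event contributes $o(1)$. For the other values of $\rho$ and $U$ we apply Lemma \ref{lem:transfer}. So the left side of \eqref{eq:lower} is at most
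\[
\max\Bigl(0,\sup_{t\in I_T}\Re F(t)\Bigr)+o(1),
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For part (a), apply Theorem \ref{thm:general} with $\sigma=1/4$ to the right side of \eqref{eq:S} divided by $G(1/4)$. The last assertion of (a) is contained in Lemma \ref{lem:factor}.

For part (b), Lemma \ref{lem:factor} lets us write
\[
G(s)=z_0\,G^*(s)\prod_{i=1}^\nu\bigl(1-p_i^{1/4-s}\bigr),
\]
where $z_0\ne0$ and $G^*(s)=\sum_ag^*(a)a^{-s}$ is a Dirichlet polynomial with $G^*(1/4)=1$. Let $F$ and $F_N$ be the functions of Section \ref{sec:avg} attached to $E(x)=\sum_ag^*(a)\Delta(x/a)$, and put
\[
B=\sup_{t\in I_T}t^{-1/2}\bigl|S\bigl((t/4\pi)^2\bigr)\bigr|.
\]
Take $y,c,\rho$ from Proposition \ref{prop:pos} for this $E$ and $\sigma=1/4$, so that $U=0$. The constant $\beta$ will be taken small below. Take $\M$ and $\xi$ from Lemmas \ref{lem:set} and \ref{lem:res}. Finally, let $Z$ be a Gaussian variable with $\widehat Z(\lambda)=\exp\bigl(-\lambda^2/(K\log^2K)\bigr)$, and set
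\[
\Psi(r)=\EE F_N\bigl(\sqrt r\,(\xi+Z)\bigr)\qquad(r>0).
\]

\textit{The lower bound.} The variable $\xi+Z$ is sectorial. Its characteristic function has modulus at least $1/(2e)$ at $\sqrt n$ whenever $n\in\M$ and $n\le K\log^2K$. By Cauchy--Schwarz, the other elements of $\M$ contribute to the sum in Lemma \ref{lem:set} at most
\[
K^{1/2}\Bigl(\sum_{n>K\log^2K}\frac{\tau(n)^2}{n^{3/2}}\Bigr)^{1/2}\ll K^{1/4}\log K.
\]
Since $h(1/4)=\kappa>1$, Proposition \ref{prop:pos} with $H=2$ yields
\begin{equation}\label{eq:lowerb}
|\EE\Psi(\rho)|\gg K^{1/4}(\log K)^\kappa.
\end{equation}

\textit{The upper bound.} If $r\ge\log^2K$, averaging over $Z$ alone gives
\begin{equation}\label{eq:damped}
\Psi(r)\ll\sum_j\sum_{m\ge1}\frac{\tau(m)}{m^{3/4}}e^{-m/(\ell_jK)}\ll K^{1/4}\log K.
\end{equation}
We reach smaller $r$ by telescoping. Let $D_i$ be the operator $(D_iF)(t)=F(\sqrt{p_i}\,t)$. By \eqref{eq:S} and the factorization of $G$, for large $t$,
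\[
t^{-1/2}S\bigl((t/4\pi)^2\bigr)=z_0\prod_{i=1}^\nu(1-D_i^{-1})F(t).
\]
For $J\ge1$ we have $1-D_i^J=-(D_i+\dots+D_i^J)(1-D_i^{-1})$. Writing $m_A=\prod_{i\in A}p_i^J$ for $A\subset\{1,\dots,\nu\}$, we deduce that
\begin{equation}\label{eq:telescope}
\Bigl|\sum_A(-1)^{|A|}F(\sqrt{m_A}\,t)\Bigr|\le|z_0|^{-1}J^\nu B,
\end{equation}
provided that all the points $\sqrt{m_A}\,t$ lie in the interval $I_T$.

Suppose that $|\log r|\le c^{-1}\log N$, and let $J$ be the least positive integer with $2^Jr\ge\log^2K$. Then $J\ll\log_2K+|\log r|$. Hence $|\log(m_Ar)|\ll\log N=\beta\log T$, with an implied constant independent of $\beta$. We fix $\beta\le\eta/4$ so small that $T^{-\eta}\le\sqrt{m_Ar}\le T^\eta$ for all such $r$ and all $A$.

The event $|Z|>T^\eta$ has probability $O(1/N)$, so it contributes $o(1)$ to each $\Psi(m_Ar)$. For the other values of $Z$ we apply Lemma \ref{lem:transfer} with $\lambda=\sqrt{m_Ar}$ and $u=\lambda Z$. The event $\G$ is the same for all $A$, so \eqref{eq:telescope} with $t=\sqrt r\,(\xi+Z)$ gives
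\[
\sum_A(-1)^{|A|}\Psi(m_Ar)\ll J^\nu B+1.
\]
Every term with $A\ne\emptyset$ is covered by \eqref{eq:damped}. Therefore
\[
\Psi(r)\ll(\log_2K+|\log r|)^\nu B+K^{1/4}\log K.
\]
By \eqref{eq:tail}, the moments of $|\log\rho|$ are finite, and the event $|\log\rho|>c^{-1}\log N$ contributes $O(N^{-2/3})$ to $\EE\Psi(\rho)$. Thus
\[
\EE\Psi(\rho)\ll(\log_2K)^\nu B+K^{1/4}\log K.
\]
Comparing with \eqref{eq:lowerb}, and using $\kappa>1$ again, we find that
\[
B\gg K^{1/4}(\log K)^\kappa(\log_2K)^{-\nu}.
\]
Since $K\asymp\log X$, this is part (b).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:periodic} and \ref{cor:AP}]
For Corollary \ref{cor:periodic}, let $M$ be a common period and apply Lemma \ref{lem:periodic} to $\phi(k,l)=f_1(k)f_2(l)$. The residue vanishes, because $f_1$ and $f_2$ have bounded partial sums. Let $\widetilde f_i(n)$ be the mean of $f_i(k)$ over the classes with $\gcd(k,M)=\gcd(n,M)$. Then \eqref{eq:Gphi} reads
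\[
\zeta(s)^2G(s)=\sum_{n\ge1}\frac{\widetilde f_1(n)}{n^s}\ \sum_{n\ge1}\frac{\widetilde f_2(n)}{n^s}.
\]
Every subgroup of $\ZZ/M\ZZ$ is a union of sets of the form $\{k:\gcd(k,M)=e\}$. So, if $\widetilde f_i$ were identically zero, we would have $\sum_{n\le M}f_i(nd)=0$ for all $d$, and $f_i$ would have finite discrepancy. Hence the entire function $G$ is not identically zero, and $G(\sigma)\ne0$ for all $\sigma<1/4$ close enough to $1/4$. We divide by $G(\sigma)$, apply Theorem \ref{thm:general}, and note that $\kappa(\sigma)\to\kappa$ as $\sigma\to1/4$. If $G(1/4)\ne0$, we take $\sigma=1/4$.

For Corollary \ref{cor:AP}, let $\phi$ be the indicator of $\mathcal A$. The means $\phi_{d,e}$ are non-negative and not all zero. So $G(1/4)>0$ by \eqref{eq:Gphi}, and Theorem \ref{thm:general} applies with $\sigma=1/4$. An arithmetic progression corresponds to $\mathcal A=\{(k,l):kl\equiv b\bmod M\}$.
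\end{proof}

\end{document}
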